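\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\df}{\mathrm{df}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thi}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prdef}[theo]{Proposition and definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}

\title[Generic representations: short proofs]{Short proofs of the noetherian and structure theorems for generic representations of infinite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Djament and Touzé proved that a finitely generated functor from free modules of finite rank over a commutative ring to finitely generated modules over a commutative noetherian ring is noetherian. They deduce this from a structure theorem for functors with finite-dimensional values, which they obtain through a long study of weight decompositions. We give short proofs of both theorems, independent of each other. The first uses only Higman's lemma and works for arbitrary rings, so it also settles the noncommutative case of a conjecture of Djament, Touzé and Vespa. The second extends the functor to a Zariski closure of the ring of scalars and applies Krull's intersection theorem.
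\end{abstract}

\subjclass[2020]{18A25, 18E05, 18E10; 16P40}
\keywords{functor categories, polynomial functors, noetherianity, algebraic rings}

\maketitle

\section*{Introduction}

\subsection*{Generic representations of linear groups}

Let $A$ and $k$ be rings, and let $K$ be a commutative field of characteristic $p\ge0$. Write $\PP(A)$ for the category of free $A$-modules of finite rank and $\F(A,k)$ for the category of functors from $\PP(A)$ to $k$-modules. Following Kuhn \cite{Ku}, these functors are called \emph{generic representations}. The memoir \cite{DT} of Djament and Touzé studies those that are finitely generated and have finitely generated values. Its central results are a noetherian theorem and the structure theorem behind it. This note reproves both, without using any result of \cite{DT}.

\subsection*{The locally noetherian property}

For finite $A$ and noetherian $k$, the category $\F(A,k)$ is locally noetherian, by work of Putman--Sam \cite{PS} and Sam--Snowden \cite{SS}. For infinite $A$ some restriction on the functors is needed. We prove the following.

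\begin{thi}[Theorem~\ref{th-noeth}]\label{i1}
Let $A$ and $k$ be arbitrary rings. A finitely generated functor of $\F(A,k)$ whose values are noetherian $k$-modules is noetherian.
\end{thi}

For commutative $A$ and commutative noetherian $k$, this is \cite[Theorem~3]{DT}. For $k=K$ it proves \cite[Conjecture~11.11\,(1)]{DTV}, whose noncommutative case is left open in \cite{DT}.

\subsection*{Structure of finitely generated functors with finite-dimensional values}

In the rest of this introduction $A$ is commutative. An ideal $I$ is \emph{cofinite} if $A/I$ is finite. The next two statements are \cite[Theorems~14 and~13]{DT}.

\begin{thi}[Theorem~\ref{th-prim}]\label{i2}
Let $F$ be a finitely generated functor of $\F(A,K)$ with finite-dimensional values. There are prime ideals $\p_1,\dots,\p_n$ and an integer $r$ such that $F$ is the restriction of a finitely generated functor with finite-dimensional values on $\prod_i\PP(A_{\p_i}/\p_i^rA_{\p_i})$. This functor is polynomial in the variables for which $A/\p_i$ is infinite.
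\end{thi}

\begin{thi}[Corollary~\ref{cor-FP}]\label{i3}
If moreover $A$ is noetherian, there is a cofinite ideal $I$ such that $F$ is the restriction of a finitely generated functor with finite-dimensional values on $\PP(A/I)\times\PP(A)$ that is polynomial in the second variable.
\end{thi}

We prove them in the sharper form of \cite[\S10.2]{DT}. There the source is any additive $A$-linear category, the hypothesis on $A$ in Theorem~\ref{i3} is weaker, and restriction is shown to be fully faithful and to respect subfunctors.

\subsection*{Complements}

Three further results of \cite{DT} follow quickly: polynomiality when $A$ has no nonzero finite quotient, finite length when $A$ has no finite quotient of characteristic $p$, and the existence of finitely generated projective resolutions. These are Theorem~10 there and the substantial implications of Theorems~9 and~11. We do not revisit Theorems~12 and~15, nor the theory of weights.

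\subsection*{Methods used}

The only earlier proof known to us is that of \cite{DT}. It reaches the structure theorem through the Steinberg decomposition of \cite{DTV} and the classification of hyper-trigonalizing functors. Noetherianity then requires the Putman--Sam--Snowden theorem, the finiteness theorems of \cite{DT24}, and a noetherian induction on $k$.

Our proof of Theorem~\ref{i1} rests on one observation (Lemma~\ref{lm-rows}): a functor with noetherian values is spanned by the images of matrices whose rows lie in a fixed \emph{finite} set. Its closest precursor is the reduction to a finitely generated subring of $A$ in \cite[\S6.2]{DT}. Once the rows form a finite alphabet, the leading-term argument of Sam and Snowden for ordered surjections applies \cite[\S8]{SS}; see also \cite{DK,Dja}. That argument is not ours, but we give it in full.

For Theorem~\ref{i2} we start from the \emph{characteristic algebra} of \cite[\S6.2]{DT} and take the Zariski closure $B$ of the image of $A$ in it. Making such a closure into a ring is an idea of Kassabov and Sapir \cite{KS}, developed by Rapinchuk \cite{Rap}, for representations of elementary groups. Rings of this kind go back to Greenberg \cite{Gre}. Lemmas~\ref{lm-local} and~\ref{lm-comp} and Corollary~\ref{cor-factors} are variants of known facts about them and about algebraic monoids \cite{KS,Put,Rap}, and we prove them directly. What we add is that the whole functor extends to $B$, and that it is polynomial along the neutral component of $B$ because a nonzero linear form cannot vanish to arbitrarily high order.

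\subsection*{Organization}

Section~\ref{s1} fixes conventions. Section~\ref{s2} contains the whole proof of Theorem~\ref{i1}. Sections~\ref{s3} and~\ref{s4}, which do not depend on it, prove Theorems~\ref{i2} and~\ref{i3}. Section~\ref{s5} gives the complements.

\section{Conventions, notation and general reminders}\label{s1}

Rings are associative and unital. A functor $F$ to modules is \emph{generated by $F(s)$} if $F(x)=\sum_{f:s\to x}F(f)F(s)$ for all $x$. On an additive category, every finitely generated functor is generated by one of its values. A functor is \emph{noetherian} if its subfunctors satisfy the ascending chain condition.

\subsection*{Linear categories}
When $A$ is commutative, $\A$ denotes an essentially small additive $A$-linear category, and $\F^\df(\A;K)$ is the category of functors from $\A$ to finite-dimensional $K$-vector spaces. For a commutative $A$-algebra $B$, the category $\A_B$ has the objects of $\A$ and the morphism groups $\A(x,y)\otimes_AB$. Thus $\PP(A)_B=\PP(B)$.

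If $B=B_1\times\dots\times B_n$, the diagonal $\A_B\to\prod_i\A_{B_i}$ is fully faithful, and every object of its target is a retract of a diagonal one. We therefore identify functors to vector spaces on these two categories. This respects finite generation and finite-dimensionality of values.

\subsection*{Polynomial functors}
A functor $F$ on an additive category is \emph{polynomial of degree at most $d$} if
\begin{equation}\label{eq-pol}
\sum_{S\subset\{0,\dots,d\}}(-1)^{|S|}F\Big(\sum_{j\in S}g_j\Big)=0
\end{equation}
for all parallel morphisms $g_0,\dots,g_d$. Equivalently, its $(d+1)$-th cross-effect vanishes \cite{EML}. Polynomial functors are closed under subquotients and extensions.

\subsection*{Two classical results}
\emph{Higman's lemma} \cite{Hig}: every infinite sequence of words over a finite alphabet has an infinite subsequence in which each word is obtained from the next by deleting letters.

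\emph{Krull's theorem} \cite[Corollary~10.18]{AM}: in a commutative noetherian domain, the powers of a proper ideal have zero intersection.

\section{Finitely generated functors with noetherian values}\label{s2}

\begin{conv}
In this section $A$ and $k$ are arbitrary rings. The functor $F$ of $\F(A,k)$ is generated by $L:=F(A^n)$, and the $k$-module $F(A^{n+1})$ is noetherian. Its retract $L$ is then noetherian too.
\end{conv}

We identify a morphism $w:A^n\to A^m$ with the word $(w_1,\dots,w_m)$ of its rows $w_i:A^n\to A$.

\subsection{Reduction to a finite alphabet}

\begin{lemm}\label{lm-rows}
There is a finite set $E\subset\Hom(A^n,A)$ such that, for all $m$,
\[F(A^m)=\sum_{w\in E^m}F(w)L.\]
\end{lemm}

\begin{proof}
For a row $x$, let $\gamma_x:A^n\to A^n\oplus A$ be the map $v\mapsto(v,x(v))$. Since $F(A^{n+1})$ is noetherian, there is a finite set $E$ of rows such that
\[F(\gamma_x)L\subset\sum_{e\in E}F(\gamma_e)L\qquad\text{for every row }x.\]
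Fix any $w:A^n\to A^m$ and an index $i$, and let $w[x]$ be $w$ with its $i$-th row replaced by $x$. Let $\theta:A^n\oplus A\to A^m$ send $(v,t)$ to the vector with $i$-th coordinate $t$ and other coordinates $w_j(v)$. Then $w[x]=\theta\gamma_x$ for every $x$, so
\[F(w)L=F(\theta)F(\gamma_{w_i})L\subset\sum_{e\in E}F(w[e])L.\]
This puts the $i$-th row in $E$ and leaves the others unchanged. Apply it for $i=1,\dots,m$ in turn.
\end{proof}

\subsection{Words}

Fix a total order on $E$, and order each $E^m$ lexicographically. For $w\in E^m$ and $u\in E^{m'}$, write $w\preceq u$ if $u=w\varphi$, that is $u_j=w_{\varphi(j)}$ for all $j$, for a surjection $\varphi:\{1,\dots,m'\}\to\{1,\dots,m\}$ such that $i\mapsto\min\varphi^{-1}(i)$ is increasing. For such a $\varphi$,
\begin{equation}\label{eq-lex}
w'<w\quad\Longrightarrow\quad w'\varphi<w\varphi.
\end{equation}
Indeed, if $w'$ and $w$ first differ at $i$, then $w'\varphi$ and $w\varphi$ first differ at $\min\varphi^{-1}(i)$.

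\begin{lemm}[cf.\ \cite{DK,SS}]\label{lm-wqo}
Every infinite sequence of words over $E$ has an infinite subsequence in which each word is $\preceq$ the next.
\end{lemm}

\begin{proof}
We may assume that all the words use the same set of letters. In each word, mark the first occurrence of each letter. By Higman's lemma for the alphabet of marked and unmarked letters, it suffices to show that $w\preceq u$ whenever the marked word $w$ embeds in the marked word $u$ by an increasing map $\iota$ of positions.

Since the words use the same letters, $\iota$ matches their first occurrences. Set $\varphi(\iota(i))=i$. For $j$ outside the image of $\iota$, let $\varphi(j)$ be the first position of the letter $u_j$ in $w$, so that $\iota\varphi(j)<j$. Then $u=w\varphi$ and $\min\varphi^{-1}(i)=\iota(i)$.
\end{proof}

\subsection{Fundamental result}

\begin{theo}\label{th-noeth}
The functor $F$ is noetherian.
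\end{theo}

\begin{proof}
For a subfunctor $G$ and $w\in E^m$, define a submodule of $L$ by
\[L_w(G)=\Big\{v\in L\ \Big|\ F(w)v\in G(A^m)+\sum_{w'<w}F(w')L\Big\}.\]
It increases with $G$, and it has two further properties.

(a) \emph{If $w\preceq u$, then $L_w(G)\subset L_u(G)$.} Write $u=w\varphi$, and let $\varphi^*:A^m\to A^{m'}$ be the map $(t_i)\mapsto(t_{\varphi(j)})$. Then $\varphi^*\circ w'=w'\varphi$ for all $w'\in E^m$. Apply $F(\varphi^*)$ to the defining relation and use \eqref{eq-lex}.

(b) \emph{If $G\subsetneq G'$, then $L_w(G)\ne L_w(G')$ for some $w$.} Choose $m$ with $G(A^m)\neq G'(A^m)$. By Lemma~\ref{lm-rows} there is a least $w\in E^m$ such that $\sum_{w'\le w}F(w')L$ contains an element $g$ of $G'(A^m)\setminus G(A^m)$. Write $g\in F(w)v+\sum_{w'<w}F(w')L$, so that $v\in L_w(G')$. If $v$ were in $L_w(G)$, subtracting an element of $G(A^m)$ would move $g$ into $\sum_{w'<w}F(w')L$, contrary to the choice of $w$.

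Suppose now that $G_0\subsetneq G_1\subsetneq\cdots$. By (b), choose words $w(i)$ with $L_{w(i)}(G_i)\subsetneq L_{w(i)}(G_{i+1})$. Lemma~\ref{lm-wqo} gives $i_0<i_1<\cdots$ with $w(i_0)\preceq w(i_1)\preceq\cdots$. By (a),
\[L_{w(i_j)}(G_{i_j})\subsetneq L_{w(i_j)}(G_{i_j+1})\subset L_{w(i_{j+1})}(G_{i_{j+1}})\qquad\text{for all }j.\]
This is impossible because $L$ is noetherian.
\end{proof}

\section{The algebraic ring of a functor}\label{s3}

\begin{conv}
From now on $A$ is commutative. In this section $F$ is a functor of $\F^\df(\A;K)$ generated by $F(s)$.
\end{conv}

We extend $F$ to a ring $B$ that is a closed subset of a finite-dimensional vector space, and then study $B$. The field $K$ is arbitrary. The closed subsets of a finite-dimensional $K$-vector space are the common zero sets of families of polynomial functions; this topology is noetherian.

\subsection{The characteristic algebra}

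For $a\in A$, let $\chi(a)$ be the endomorphism $F(1_x\oplus a1_y)$ of the bifunctor $(x,y)\mapsto F(x\oplus y)$. The map $\chi$ is multiplicative, so the linear span $R$ of $\chi(A)$ is a commutative $K$-algebra.

Every morphism $s\to x\oplus y$ is the diagonal of $s$ followed by some $f\oplus g$. An endomorphism of the bifunctor is therefore determined by its value at $(s,s)$, and $R$ is finite-dimensional. Fix an integer $N\ge\max(1,\dim R)$.

\begin{lemm}\label{lm-multi}
For parallel morphisms $f_1,\dots,f_m:x\to y$, there is a unique multilinear map $\Phi_{f_1,\dots,f_m}:R^m\to\Hom_K(F(x),F(y))$ such that
\begin{equation}\label{eq-Phi}
F(a_1f_1+\dots+a_mf_m)=\Phi_{f_1,\dots,f_m}\big(\chi(a_1),\dots,\chi(a_m)\big)\qquad(a_i\in A).
\end{equation}
\end{lemm}

\begin{proof}
The morphism $\sum a_if_i$ is the composite of the diagonal $\Delta:x\to x^{\oplus m}$, of $a_1\oplus\dots\oplus a_m$, and of $(f_1,\dots,f_m):x^{\oplus m}\to y$. Let $\rho^{(i)}$ be the action of $\rho\in R$ on $F(x^{\oplus m})$ obtained by taking the $i$-th summand as second variable. Then
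\[\Phi_{f_1,\dots,f_m}(\rho_1,\dots,\rho_m)=F\big((f_1,\dots,f_m)\big)\,\rho_1^{(1)}\cdots\rho_m^{(m)}\,F(\Delta)\]
satisfies \eqref{eq-Phi}. Uniqueness holds because $\chi(A)$ spans $R$.
\end{proof}

Using the two projectors of $x\oplus y$, set $\rho\star\sigma=\Phi_{1\oplus0,\,0\oplus1,\,0\oplus1}(1,\rho,\sigma)$. This is bilinear, and $\chi(a)\star\chi(b)=\chi(a+b)$. Hence $\star$ is a second commutative $K$-algebra structure on $R$, with unit $z:=\chi(0)$. Between elements of $R$, the signs $+$ and $-$ always refer to the vector space structure.

\subsection{Extension of scalars}

\begin{prdef}\label{pr-ext}
Let $B$ be the closure of $\chi(A)$ in $R$. It is a commutative ring with addition $\star$, zero $z$, and the multiplication of $R$, and $\chi:A\to B$ is a ring homomorphism. The formula
\[\tilde F\Big(\sum_if_i\otimes b_i\Big)=\Phi_{f_1,\dots,f_m}(b_1,\dots,b_m)\]
extends $F$ to a functor $\tilde F$ on $\A_B$.
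\end{prdef}

\begin{proof}
If a polynomial map on $R^m$ sends $\chi(A)^m$ into a closed set, it sends $B^m$ into that set, as one sees by changing one variable at a time. So $B$ is stable under both products, and every polynomial identity valid on $\chi(A)$ holds on $B$. This gives the ring axioms, the opposite of $b$ being $\chi(-1)b$.

Two formal sums $\sum f_i\otimes b_i$ define the same morphism of $\A_B$ exactly when they are connected by reordering and by the relations
\begin{gather*}
0\otimes b=0,\qquad (f+f')\otimes b=f\otimes b+f'\otimes b,\\
af\otimes b=f\otimes\chi(a)b,\qquad f\otimes(b\star b')=f\otimes b+f\otimes b'.
\end{gather*}
For fixed morphisms of $\A$, the invariance of our formula under one such move is a polynomial identity in the coefficients from $B$. So is its compatibility with composition. These identities hold on $\chi(A)$ by \eqref{eq-Phi}, hence on $B$. Finally $\tilde F(f\otimes1)=F(f)$.
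\end{proof}

Note that $\tilde F(1\oplus b)=b$ for $b\in B$, since both sides are linear in $b$ and agree on $\chi(A)$.

\subsection{Local factors and components}

\begin{lemm}\label{lm-local}
The ring $B$ is a finite product of local rings whose maximal ideals have zero $N$-th power.
\end{lemm}

\begin{proof}
Let $b\in B$. Multiplication by $b$ is a linear automorphism of $b^NR$, and it maps the closed set $Z=B\cap b^NR$ into itself. The closed sets $b^iZ$ decrease, so they stabilize, and thus $bZ=Z$. Since $b^N\in Z=b^{N+1}Z$, we get $b^N=b^{N+1}c$ with $c\in B$. Then $(bc)^N$ is an idempotent, and $b^N=b^N(bc)^N$.

The algebra $R$ has finitely many idempotents, so $B$ is a finite product of rings without nontrivial idempotents. In each factor, the preceding paragraph shows that every element is invertible or nilpotent. The factors are therefore local, with nil maximal ideals.

Since $bz=z$ for $b\in B$, we have $\prod_i(b_i-z)=\prod_ib_i-z$ for any nonempty finite family in $B$. If $b_1,\dots,b_N$ are nilpotent in $B$, the $b_i-z$ are thus nilpotent in $R$. The nilradical of $R$ has zero $N$-th power, so $b_1\cdots b_N=z$.
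\end{proof}

\begin{lemm}\label{lm-comp}
Exactly one irreducible component $B^\circ$ of $B$ contains $z$, and it is a cofinite ideal.
\end{lemm}

\begin{proof}
There are finitely many components, so some point lies on only one of them. The translations $b\mapsto b\star c$ are homeomorphisms of $B$, so the same holds for every point. The components are thus disjoint and permuted by translations. It follows that $B^\circ$ is an additive subgroup whose cosets are the components. For $b\in B$, the set $bB^\circ$ is irreducible and contains $z$, so it lies in $B^\circ$.
\end{proof}

\subsection{Polynomiality along the neutral component}

\begin{prop}\label{pr-pol}
There is an integer $d$ such that, for all $t\in B^\circ$ and all parallel morphisms $f,g_0,\dots,g_d$ of $\A_B$,
\begin{equation}\label{eq-diff}
\sum_{S\subset\{0,\dots,d\}}(-1)^{|S|}\tilde F\Big(f+t\sum_{j\in S}g_j\Big)=0.
\end{equation}
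\end{prop}

\begin{proof}
The polynomial functions on the irreducible set $B^\circ$ form a noetherian domain. Let $\m$ be its ideal of functions vanishing at $z$, and let $W$ be the finite-dimensional subspace of restrictions of linear forms on $R$. The decreasing subspaces $W\cap\m^i$ have zero intersection by Krull's theorem. Choose $d$ with $W\cap\m^{d+1}=0$.

Factoring through $(f,g_0,\dots,g_d):x^{\oplus(d+2)}\to y$, we may assume that $f$ and the $g_j$ are the inclusions $x\to x^{\oplus(d+2)}$. In particular they belong to $\A$. Let $D(t)$ be the left side of \eqref{eq-diff}, and put $g_S=\sum_{j\in S}g_j$. On one hand,
\[D(t)=\sum_S(-1)^{|S|}\Phi_{f,g_S}(1,t),\]
so the matrix entries of $D$ lie in $W$. On the other hand, $\tilde F(f+tg_S)=\Phi_{f,g_0,\dots,g_d}(1,t_0,\dots,t_d)$, where $t_j=t$ for $j\in S$ and $t_j=z$ otherwise. Multilinearity gives
\[D(t)=\Phi_{f,g_0,\dots,g_d}(1,z-t,\dots,z-t),\]
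so the entries of $D$ lie in $\m^{d+1}$. Hence $D$ vanishes on $B^\circ$.
\end{proof}

\begin{coro}\label{cor-factors}
Let $\Lambda$ be a local factor of $B$, viewed as an ideal, and let $\kappa$ be its residue field.
\begin{enumerate}
\item If $\kappa$ is infinite, then $\Lambda\subset B^\circ$.
\item If the characteristic of $\kappa$ is not $p$, then $\Lambda$ is finite.
\end{enumerate}
\end{coro}

\begin{proof}
The quotient $\Lambda/(\Lambda\cap B^\circ)$ is a finite ring. If it is nonzero it maps onto $\kappa$, which gives (1).

For (2) it suffices to show that $\Lambda\cap B^\circ$ is the zero ideal. Let $t$ belong to it. Taking $f=1\oplus0$ and $g_j=0\oplus1$ in \eqref{eq-diff} gives $(z-t)^{\star(d+1)}=0$. Suppose $p>0$. Then $t^{\star p^d}=z$, so $t$ is killed by $p^d$ in the ring $B$. As $p$ is invertible in $\Lambda$, we get $t=z$. Suppose $p=0$. Then $\Lambda$ has positive characteristic by Lemma~\ref{lm-local}, so $t$ has finite order for $\star$. A unipotent element of finite order in a $\mathbb{Q}$-algebra is the unit, so again $t=z$.
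\end{proof}

\section{Primary decomposition}\label{s4}

We first compare functors on $\A$ and on the categories that occur in the structure theorem. The theorem is then read off from Section~\ref{s3}.

\subsection{Preliminaries}

In a commutative ring, $c$ is a \emph{pseudo-inverse} of $a$ in the sense of Drazin \cite{Dra} if $ac^2=c$ and $a^{m+1}c=a^m$ for some $m\geq1$. Then $ac$ is an idempotent that splits the ring into two factors. On the first, $a$ has inverse $c$; on the second, $a$ is nilpotent and $c$ is zero. In a finite-dimensional $K$-algebra, the Chinese remainder theorem in $K[T]$ then shows that $c$ is a polynomial in $a$.

\begin{prop}\label{pr-ff}
Let $A'$ be one of the following $A$-algebras:
\begin{enumerate}
\item $\prod_{i=1}^nA_{\p_i}/I_iA_{\p_i}$, where the radicals $\p_i$ of the ideals $I_i$ are distinct primes;
\item $A/I\times A[1/a]$, where $I$ is an ideal and $a\in I$.
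\end{enumerate}
Then restriction $\F^\df(\A_{A'};K)\to\F^\df(\A;K)$ is fully faithful, and a functor and its restriction have the same subfunctors.
\end{prop}

\begin{proof}
The ring $A'$ is generated by the image of $A$ and pseudo-inverses of elements of this image. In case (2), use the pseudo-inverse $(0,1/a)$ of $a$. In case (1), each $a\in A$ is invertible or nilpotent in each factor, so it has a pseudo-inverse $c$. The idempotent $ac$ is supported on the indices $i$ with $a\notin\p_i$. These idempotents separate the factors, and the pseudo-inverses supply all denominators.

Let $X$ be in $\F^\df(\A_{A'};K)$, and let $h:x\to y$ be a morphism of $\A_{A'}$. We claim that $X(h)$ is a linear combination of maps $X(f)$ with $f\in\A(x,y)$. We may replace $X$ by the subfunctor generated by $X(x)$, and form its algebra $R$ and its map $\chi:A'\to R$. The span $R_0$ of $\chi(A)$ is stable under both products, so $\chi^{-1}(R_0)$ is a subring of $A'$. If $c$ is a pseudo-inverse of $a\in A$, then $\chi(c)$ is a pseudo-inverse of $\chi(a)$, hence a polynomial in $\chi(a)$. So $R_0=R$, and the claim follows from \eqref{eq-Phi}.

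The claim shows that subfunctors are the same. Applied to the graph of a natural transformation, this gives fullness. Faithfulness is clear.
\end{proof}

\subsection{Fundamental result}

\begin{theo}\label{th-prim}
Let $F$ be a finitely generated functor of $\F^\df(\A;K)$. There exist integers $n,r,d$, distinct prime ideals $\p_1,\dots,\p_n$, ideals $I_1,\dots,I_n$, and a finitely generated functor $X$ of $\F^\df(\prod_i\A_{A_i};K)$, where $A_i=A_{\p_i}/I_iA_{\p_i}$, such that:
\begin{enumerate}
\item $\p_i^r\subset I_i\subset\p_i$ for all $i$;
\item $A/I_i$ is finite whenever the characteristic of $A/\p_i$ is not $p$;
\item $X$ is polynomial of degree at most $d$ in the variables $i$ for which $A/\p_i$ is infinite, both separately and jointly;
\item $F$ is isomorphic to the restriction of $X$ along $\A\to\prod_i\A_{A_i}$.
\end{enumerate}
Given the ideals, $X$ is unique up to isomorphism, and it has the same subfunctors as $F$.
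\end{theo}

\begin{proof}
Take $B$, $\tilde F$ and $d$ as in Section~\ref{s3}, and put $r=N$. For each local factor of $B$, the inverse image in $A$ of its maximal ideal is a prime $\p$, and $A/\p$ embeds in its residue field. Let $\p_1,\dots,\p_n$ be the distinct primes so obtained. Let $B_i$ be the product of the local factors lying over $\p_i$, and let $I_i$ be the kernel of $A\to B_i$. Lemma~\ref{lm-local} gives (1), and Corollary~\ref{cor-factors}\,(2) gives (2).

The elements of $A\setminus\p_i$ become invertible in $B_i$. Hence $\chi$ factors as
\[A\longrightarrow\prod_iA_i\longrightarrow\prod_iB_i=B.\]
Let $X$ be the restriction of $\tilde F$ along the second map. It satisfies (4), has finite-dimensional values, and is finitely generated because $F$ is.

If $A/\p_i$ is infinite, then $B_i\subset B^\circ$ by Corollary~\ref{cor-factors}\,(1). So for any set of such indices, the idempotent $t\in B$ supported on that set lies in $B^\circ$. Equation \eqref{eq-diff} for this $t$, with $f$ supported on the remaining variables, gives (3). The last assertion is Proposition~\ref{pr-ff}\,(1).
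\end{proof}

Following \cite{DT}, say that $A$ satisfies (IMQ) if $\m/\m^2$ is finite for every maximal ideal $\m$ such that $A/\m$ is finite of characteristic $p$. This holds if $A$ is noetherian or if $p=0$.

\begin{coro}\label{cor-FP}
Assume \textup{(IMQ)}, and let $F$ be a finitely generated functor of $\F^\df(\A;K)$. There are a cofinite ideal $I$ and a finitely generated functor $Y$ of $\F^\df(\A_{A/I}\times\A;K)$, polynomial of some degree at most $d$ in the second variable, whose restriction to $\A$ is isomorphic to $F$.

Moreover, among the functors of $\F^\df(\A_{A/I}\times\A;K)$ of degree at most $d$ in the second variable, there is a thick subcategory containing $Y$ on which restriction to $\A$ is fully faithful and preserves the set of subfunctors.
\end{coro}

\begin{proof}
Use Theorem~\ref{th-prim}. If $A/\p_i$ is finite, then so is $A/I_i$. This follows from (2) in characteristic different from $p$. In characteristic $p$ it follows from (1), since (IMQ) makes every $\p_i^j/\p_i^{j+1}$ finite. Let $I$ be the intersection of these $I_i$. Then $A/I$ is the product of the corresponding $A_i$. Let $Y$ be the restriction of $X$ along $A/I\times A\to\prod_iA_i$, where the factor $A$ maps to the remaining $A_i$. It has the required properties by (3) and (4).

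By prime avoidance, choose $a\in I$ outside all the $\p_i$ with $A/\p_i$ infinite. The bifunctors on which $a$ acts invertibly through the second variable form a thick subcategory containing $Y$. They are the functors on $\A_{A/I}\times\A_{A[1/a]}$ of the given degree, so Proposition~\ref{pr-ff}\,(2) applies.
\end{proof}

\section{Applications to finiteness properties}\label{s5}

\begin{conv}
In this section $k$ is a commutative noetherian ring, and $F$ is a finitely generated functor of $\F(A,k)$ with finitely generated values.
\end{conv}

Call a functor \emph{basic} if it has the form
\[T(V)=k[(V/IV)^n]\otimes_kG(V),\]
where $I$ is cofinite and $G$ is polynomial with finitely generated values. If $G$ has degree at most $d$, it is generated by $G(A^d)$: for $m>d$, apply \eqref{eq-pol} to a decomposition of the identity of $A^m$ into $d+1$ nonzero coordinate projectors. The projective generators $V\mapsto k[V^n]$ are closed under tensor product, so finitely generated functors are too. Basic functors are therefore finitely generated, with finitely generated values.

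\begin{lemm}\label{lm-basic}
\begin{enumerate}
\item If $k=K$ and \textup{(IMQ)} holds, then $F$ is a quotient of a basic functor.
\item If $\m/\m^2$ is finite for every cofinite maximal ideal $\m$ of $A$, then $F$ has a finite filtration whose successive quotients are quotients of basic functors.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $F$ be generated by $F(A^n)$, and write $F(V)=Y(V,V)$ as in Corollary~\ref{cor-FP}. Put $H(V)=Y(A^n,V)$, a polynomial functor. For $f:A^n\to V$, the rule $[f]\otimes h\mapsto Y(f,1)h$ defines a natural map
\begin{equation}\label{eq-cover}
K[(V/IV)^n]\otimes H(V)\longrightarrow F(V).
\end{equation}
It is onto because $F(f)=Y(f,1)Y(1,f)$.

(2) By Theorem~\ref{th-noeth}, it suffices to find a nonzero map from a basic functor to $F$ when $F\ne0$. Let $\mathfrak q\subset k$ be maximal among the annihilators of nonzero elements of values of $F$; it is prime. Replace $F$ by its subfunctor killed by $\mathfrak q$, which is finitely generated by Theorem~\ref{th-noeth}. Then $F$ embeds in $F_K=F\otimes_kK$, where $K$ is the fraction field of $k/\mathfrak q$.

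Apply (1) to $F_K$. The inclusions of $A^n$ and $V$ in $A^n\oplus V$ embed $H(V)$ naturally in $F_K(A^n\oplus V)$. Under this embedding, $Y(f,1)$ is the restriction of the map induced by $(f,1):A^n\oplus V\to V$. Put $G(V)=H(V)\cap F(A^n\oplus V)$. Then $G$ is polynomial, has finitely generated values, and spans $H$ over $K$. So \eqref{eq-cover} restricts to a nonzero map $k[(V/IV)^n]\otimes_kG(V)\to F(V)$.
\end{proof}

\begin{coro}
If $A$ has no nonzero finite quotient, then $F$ is polynomial.
\end{coro}

\begin{proof}
Here $I=A$, so basic functors are polynomial. Apply Lemma~\ref{lm-basic}\,(2).
\end{proof}

\begin{coro}
If $k=K$ and $A$ has no finite quotient of characteristic $p$, then $F$ has finite length.
\end{coro}

\begin{proof}
By Theorem~\ref{th-noeth} and Lemma~\ref{lm-basic}\,(1), it suffices to show that a basic functor $T$ is artinian. We may assume that $K$ is algebraically closed. Passing to annihilators, we must show that $V\mapsto T(V^*)^*$ is noetherian. By Theorem~\ref{th-noeth} again, it suffices to show that it is finitely generated.

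The dual of $G$ is polynomial with finite-dimensional values, hence finitely generated. The dual of the other tensor factor is the space of functions on $\Hom_A(V,M)$, where $M=(A/I)^n$. Since $|M|$ is invertible in $K$, the characters form a basis of this space. It is therefore naturally isomorphic to $K[V\otimes_A\Hom_{\mathbb Z}(M,K^\times)]$, which is a quotient of some $K[V^m]$.
\end{proof}

The last application, like its counterpart in \cite{DT}, uses \cite[Theorem~5.2]{DT24}: \emph{if $A$ is a localization of a finitely generated commutative ring, then every finitely generated polynomial functor of $\F(A,k)$ has a resolution by finitely generated projectives.}

\begin{coro}
If $A$ is a localization of a finitely generated commutative ring, then $F$ has a resolution by finitely generated projectives.
\end{coro}

\begin{proof}
Consider first a basic functor $T$. As $A$ is noetherian, the Dold--Kan correspondence gives a simplicial resolution $M_\bullet$ of $(A/I)^n$ by free modules of finite rank. Then $k[M_\bullet\otimes_AV]$ resolves $k[(V/IV)^n]$ by finitely generated projectives (cf.\ \cite[Proposition~7.1]{DT23}). All these functors have free values. Tensoring with a resolution of $G$ given by the result just quoted thus yields a resolution of $T$ by finitely generated projectives.

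Say that a functor is $pf_m$ if it has a projective resolution that is finitely generated in degrees at most $m$. We show by induction on $m$ that every $F$ as in the convention is $pf_m$, the case $m=0$ being the hypothesis. If $Q$ is a quotient of a basic functor $T$, the kernel of $T\to Q$ is finitely generated by Theorem~\ref{th-noeth} and has finitely generated values. It is $pf_m$ by induction, so $Q$ is $pf_{m+1}$. This property is stable under extensions, and Lemma~\ref{lm-basic}\,(2) shows that $F$ has it. Finally, a functor that is $pf_m$ for all $m$ has a resolution by finitely generated projectives, by Schanuel's lemma.
\end{proof}

\end{document}
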